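\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\inp}{\operatorname{in}^{+}}
\newcommand{\inm}{\operatorname{in}^{-}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title{On the Wilf order of patterns in Ferrers boards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stankova proved that on every Ferrers board at most as many full rook placements avoid $231$ as avoid $123$. We prove the corresponding inequality between $23\cdots k1$ and $12\cdots k$ for every $k$, and for fillings with arbitrary row and column sums. For rook placements we give an exact criterion for equality. We deduce that $23\cdots k1\oplus\tau$ is strictly harder to avoid than $12\cdots k\oplus\tau$ for every nonempty permutation $\tau$, and exponentially harder when $\tau$ is increasing.
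\end{abstract}

\section{Introduction}

Bloom and Saracino \cite{BS} showed that Wilf equivalence of integer partitions is the same as rook equivalence of Ferrers boards. The heart of their proof is a strict inequality between the numbers of partitions containing two given patterns. For permutation patterns, where Wilf equivalence originated, inequalities valid in every size are rare. Our main purpose (see Section~\ref{sec:main}) is to prove one for patterns of arbitrary length. Write
$$\iota_k=12\cdots k\qquad\text{and}\qquad \rho_k=23\cdots k1 .$$
We show that on every Ferrers board at most as many full rook placements avoid the rotation $\rho_k$ as avoid $\iota_k$, and that the same holds for fillings with any prescribed row and column sums.

For rook placements and $k=3$ this is a theorem of Stankova \cite{St}, stated there in reflected form (see also Jel\'inek \cite{Je}). It explains B\'ona's result \cite{Bo97} that $1342$ is harder to avoid than $1234$. Stankova also found the cases of equality, and asked whether comparison on Ferrers boards is the right approach to ordering patterns in general. The extension to all $k$ is the natural one to expect, but we know of no earlier proof for any $k\geq4$.

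Our proof is algebraic. Khoroshkin \cite{Kh} recently explained the equivalence of the increasing and decreasing patterns by two Gr\"obner degenerations of one determinantal ideal. We use the same dictionary, together with Knutson's Frobenius splitting method \cite{Kn}. The new ingredient is an exchange of the two patterns one column at a time, through an ideal whose generators include minors multiplied by the variables of that column.

In Section~\ref{sec:equality} we determine exactly when the two numbers of rook placements are equal (Theorem~\ref{thm:equality}). The criterion involves the same integers that decide rook equivalence. In Section~\ref{sec:perms} we show (Theorem~\ref{thm:suffix}) that $\rho_k\oplus\tau$ is strictly harder to avoid than $\iota_k\oplus\tau$ for all nonempty $\tau$. Up to symmetry, the weak form of this inequality is the case $\sigma_2=\iota_{k-1}$, $\sigma_3=1$ of Burstein's conjectured comparison of the inflations $132[\sigma_1,\sigma_2,\sigma_3]$ and $123[\sigma_1,\sigma_2,\sigma_3]$, recorded in \cite{EV}. Finally (Theorem~\ref{thm:limit}) we show that for increasing $\tau$ the Stanley--Wilf limits are different. Our method does not reach the patterns $3412$ and $3421$ on general boards, and we do not settle the conjecture of Albert and Bouvel \cite{AB} that is highlighted in \cite{BS}.

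Throughout, $k\geq3$ is fixed and $t=k-1$. We draw boards with their longest row at the bottom, and $(x,y)$ is the box in column $x$ and row $y$. A \emph{Ferrers board} $F$ has column heights $\lambda_1\geq\cdots\geq\lambda_n\geq 1$. A \emph{rectangle} is a set $[x_1,x_2]\times[y_1,y_2]$ of boxes, and we put $T_x=[1,x]\times[1,\lambda_x]$. We write $s_n(\pi)$ for the number of permutations of length $n$ that avoid $\pi$. The permutation $\sigma\oplus\tau$ consists of $\sigma$ followed by a copy of $\tau$ on larger values.

The complement of $\rho_k$ is $t\cdots21\oplus1$. The following theorem therefore shows that $s_n(\rho_k)=s_n(\iota_k)$, so that our inequality is an equality for rook placements on square boards.

\begin{theorem}(Backelin, West, Xin \cite{BWX})\label{thm:BWX}
For all $j$ and $n$ and every permutation $\tau$, we have $s_n(j\cdots21\oplus\tau)=s_n(\iota_j\oplus\tau)$.
\end{theorem}

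\section{Rotations and monotone patterns}\label{sec:main}

We first fix the language of fillings.

A \emph{filling} of $F$ puts a nonnegative integer in each box, and a box is \emph{occupied} if its entry is positive. The \emph{type} of a filling is the list of its row sums and column sums. A \emph{full rook placement} is a filling in which all these sums are $1$.

An \emph{occurrence} of a permutation $\pi$ of length $k$ is a list of occupied boxes $(x_1,y_1),\ldots,(x_k,y_k)$ such that $x_1<\cdots<x_k$, the $y_i$ are distinct and in the same relative order as the entries of $\pi$, and $(x_k,\max_i y_i)\in F$. The occurrence \emph{ends} at $(x_k,y_k)$. An \emph{increasing $\ell$-chain} in a rectangle is a list of $\ell$ occupied boxes of the rectangle, each strictly above and strictly to the right of the previous one. \emph{Decreasing chains} are defined with ``below'' in place of ``above''.

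\begin{notation}
We write $\Av_d(F,\pi)$ for the set of fillings of $F$ of type $d$ with no occurrence of $\pi$. For full rook placements we write $\Av(F,\pi)$.
\end{notation}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:main}
For every Ferrers board $F$ and every type $d$, we have $|\Av_d(F,\rho_k)|\leq|\Av_d(F,\iota_k)|$.
\end{theorem}

Transposing the board gives the same statement for $\rho_k^{-1}=k12\cdots(k-1)$.

We pass from one side of the inequality to the other in $n$ steps. For $0\leq m\leq n$, let $\cH_m$ be the set of fillings of type $d$ in which no occurrence of $\iota_k$ ends in a column $x\leq m$ and no occurrence of $\rho_k$ ends in a column $x>m$. Then $\cH_0=\Av_d(F,\rho_k)$ and $\cH_n=\Av_d(F,\iota_k)$, so it suffices to show that
\begin{equation}\label{eq:goal}
|\cH_{m-1}|\leq|\cH_m|\qquad(1\leq m\leq n).
\end{equation}
We will prove this after fixing the filling $\psi$ of the columns to the right of column $m$. Let $G$ be the board formed by the first $m$ columns. The restrictions that $\psi$ imposes on $G$ are all of the following kind.

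\begin{definition}
A \emph{band} is a pair $(K,\ell)$, where $K=[1,m]\times[a,b]$ with $b\leq\lambda_m$, and $\ell\geq1$. We allow $K$ to be empty. A filling of $G$ \emph{obeys} a set $\cC$ of bands if, for each $(K,\ell)\in\cC$, it has no increasing $\ell$-chain in $K$.
\end{definition}

For an occupied box $v=(x,y)$ of $\psi$, let $\cC_v$ consist of the following bands:
\begin{itemize}
\item the band $([1,m]\times[y+1,\lambda_x],\,t)$;
\item the band $([1,m]\times[y+1,y'-1],\,t-s)$, for each increasing $s$-chain of $\psi$ in $[m+1,x-1]\times[y+1,\lambda_x]$ with $1\leq s<t$ and lowest row $y'$.
\end{itemize}

\begin{lemma}\label{lem:bands}
Suppose that no occurrence of $\rho_k$ lying within $\psi$ ends at $v$. Then a filling of $F$ extending $\psi$ has no occurrence of $\rho_k$ ending at $v$ if and only if its restriction to $G$ obeys $\cC_v$.
\end{lemma}

\begin{proof}
An occurrence ending at $v$ amounts to an increasing $t$-chain in $[1,x-1]\times[y+1,\lambda_x]$. Split this chain into its boxes in $G$ and its $s$ boxes in $\psi$. By hypothesis $s<t$, and $\cC_v$ forbids exactly the chains in $G$ that can be completed in this way.
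\end{proof}

To count fillings of $G$ we regard them as monomials. Let $S=\mathbb F_2[z_{x,y}:(x,y)\in G]$, and identify a filling with the monomial having its entries as exponents. Then $S$ is graded by type, and all our ideals will be homogeneous for this grading.

We use two lexicographic term orders. In both, $z_{x,y}>z_{x',y'}$ when $x>x'$. Within a column, the \emph{ascending} order makes higher boxes larger, and the \emph{descending} order makes lower boxes larger. We denote the corresponding leading monomials and initial ideals by $\inp$ and $\inm$. For either order, $\dim(S/I)_d$ is the number of fillings of type $d$ outside the initial ideal of $I$.

\begin{notation}
For a rectangle $R\subseteq G$, let $I_\ell(R)$ be the ideal generated by the $\ell\times\ell$ minors of the matrix of variables in $R$.
\end{notation}

The leading monomial of a minor is an increasing chain in the ascending order and a decreasing chain in the descending order. We need the following classical facts, which hold over every field.

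\begin{theorem}(Hochster, Eagon, see \cite{BV}; Sturmfels \cite{Stu}, see also \cite{BC})\label{thm:det}
If $R$ is an $a\times b$ rectangle and $1\leq\ell\leq\min(a,b)$, then $I_\ell(R)$ is prime of height $(a-\ell+1)(b-\ell+1)$, and $\inp I_\ell(R)$ is generated by the increasing $\ell$-chains in $R$.
\end{theorem}

The next two lemmas extend the last assertion to sums of such ideals. They are an instance of Knutson's method \cite{Kn}, and closely related statements appear in \cite{Se,DMNSV}. We include proofs because we need a particular family of rectangles.

A \emph{diagonal} of $G$ is a nonempty set consisting of all its boxes with a given value of $y-x$. The rows and columns of a diagonal span a square inside $G$. Let $f$ be the product of the determinants of these squares. Then $\inp f$ is the product of all the variables. Call an ideal $I$ \emph{split} if $fI\subseteq I^{[2]}$, where $I^{[2]}$ is generated by the squares of the elements of $I$.

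Every $g\in S$ can be written uniquely as $g=\sum_u u\,g_u^2$, where $u$ runs over the squarefree monomials. Since $(hp^2)_u=h_up$ for all $h,p\in S$, we have
\begin{equation}\label{eq:frob}
g\in I^{[2]}\quad\Longleftrightarrow\quad g_u\in I\text{ for all }u.
\end{equation}

\begin{lemma}\label{lem:split}
If $I$ and $I'$ are split, then $I+I'$ is split and $\inp(I+I')=\inp I+\inp I'$.
\end{lemma}

\begin{proof}
Clearly $I+I'$ is split, and by (\ref{eq:frob}) so is $N=I\cap I'$. We claim that $\inp N$ is radical. Let $g\in N$ be nonzero, with leading monomial $\prod z_v^{a_v}$. The leading monomial $\prod z_v^{a_v+1}$ of $fg$ equals $u\,(\inp (fg)_u)^2$ for some $u$, and $(fg)_u\in N$ by (\ref{eq:frob}). Hence $\prod z_v^{\lceil a_v/2\rceil}\in\inp N$. Repeating this step proves the claim.

Since $(\inp I)(\inp I')\subseteq\inp N\subseteq\inp I\cap\inp I'$, the claim gives $\inp N=\inp I\cap\inp I'$. So in each type, $I+I'$ and $\inp I+\inp I'$ have the same dimension. The inclusion $\inp I+\inp I'\subseteq\inp(I+I')$ is therefore an equality.
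\end{proof}

\begin{definition}
A rectangle $[x_1,x_2]\times[y_1,y_2]\subseteq G$ is \emph{taut} in $G$ if neither $(x_1-1,y_1-1)$ nor $(x_2+1,y_2+1)$ is a box of $G$.
\end{definition}

\begin{lemma}\label{lem:taut}
Let $R_1,\ldots,R_p$ be taut rectangles in a Ferrers board $G$, and let $\ell_1,\ldots,\ell_p\geq1$. Then a filling lies in $\inp\sum_iI_{\ell_i}(R_i)$ if and only if, for some $i$, it has an increasing $\ell_i$-chain in $R_i$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:det} and Lemma~\ref{lem:split}, it suffices to show that $P=I_{r+1}(R)$ is split whenever $R$ is a taut $a\times b$ rectangle and $0\leq r<\min(a,b)$. The localization $S_P$ is a regular local ring, so its maximal ideal $\fm$ is generated by $h=(a-r)(b-r)$ elements.

Consider a diagonal with $s$ boxes, of which $c>r$ lie in $R$. Each of its other boxes lies in a row or in a column of $R$. Indeed, such a box would otherwise be strictly above and to the right of all of $R$, or strictly below and to the left of all of $R$, contrary to tautness. The square spanned by the diagonal is therefore obtained from a submatrix of $R$ by adding a total of $s-c$ rows and columns. Modulo $\fm$ it has rank at most $r+s-c$. Invertible row operations over $S_P$ then put $c-r$ of its rows in $\fm$, so its determinant lies in $\fm^{c-r}$.

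The sum of $c-r$ over all such diagonals counts the $(r+1)\times(r+1)$ squares of consecutive boxes in $R$, so it equals $h$. Thus $f\in\fm^h$. For $g\in P$ we get
$$fg\in\fm^{h+1}\subseteq P^{[2]}S_P,$$
because a product of $h+1$ generators of $\fm$ repeats a generator. Hence $w^2fg\in P^{[2]}$ for some $w\notin P$. By (\ref{eq:frob}) we have $w\,(fg)_u\in P$ for all $u$. As $P$ is prime, every $(fg)_u$ lies in $P$, and $fg\in P^{[2]}$.
\end{proof}

We can now carry out the exchange in column $m$. Fix a type $d$ for $G$, a set $\cC$ of bands, and an integer $e$ with $1\leq e\leq\lambda_m+1$. We assume that
\begin{equation}\label{eq:e}
e=\lambda_m+1,\quad\text{or}\quad\text{$\cC$ contains a band $(K,t)$ with $K\supseteq[1,m]\times[e,\lambda_m-1]$.}
\end{equation}
The second alternative will be needed only in Section~\ref{sec:perms}. Define three sets of fillings of $G$ of type $d$.
\begin{itemize}
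\item $A$ consists of those that obey $\cC$ and have no occurrence of $\iota_k$.
\item $B$ consists of those that obey $\cC$, have no occurrence of $\iota_k$ ending in a column $x<m$, and have no occurrence of $\rho_k$ ending at a box $(m,y)$ with $y<e$.
\item $D$ consists of those with no decreasing $k$-chain in any $T_x$ with $x\leq m$, and no decreasing $\ell$-chain in $K$ for any $(K,\ell)\in\cC$.
\end{itemize}
Put $W_y=[1,m-1]\times[y+1,\lambda_m]$, and define
$$I_0=\sum_{x<m}I_k(T_x)+\sum_{(K,\ell)\in\cC}I_\ell(K),\qquad I=I_0+I_k(T_m),\qquad J=I_0+\sum_{y<e}z_{m,y}\,I_t(W_y).$$

\begin{lemma}\label{lem:column}
Every filling of type $d$ outside $D$ lies in $\inm J$, and
$$|B|\leq\dim(S/J)_d\leq|D|\leq\dim(S/I)_d\leq|A|.$$
\end{lemma}

\begin{proof}
For the first inequality we show that no $\phi\in B$ lies in $\inp J$. Let $j$ be the lowest occupied row of $\phi$ in column $m$, if there is one below row $e$. Otherwise let $j=e$. Put
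$$J'=I_0+I_1(\{m\}\times[1,j-1])+I_t(W_j),$$
omitting the last summand if $j=e$. Then $J\subseteq J'$. To see this, note that $z_{m,y}\in J'$ for $y<j$, and that $W_y\subseteq W_j$ for $j\leq y<e$.

All the rectangles that define $J'$ are taut in $G$. Each of them meets the first column or the bottom row. Moreover $K$ and $\{m\}\times[1,j-1]$ meet the last column, while $(x+1,\lambda_x+1)\notin G$ takes care of $T_x$ and $(m,\lambda_m+1)\notin G$ takes care of $W_j$. So Lemma~\ref{lem:taut} applies to $J'$. The filling $\phi$ has none of the increasing chains that come from $I_0$, and it has no occupied box in $\{m\}\times[1,j-1]$. If $j<e$, it also has no increasing $t$-chain in $W_j$, since such a chain and the box $(m,j)$ would form an occurrence of $\rho_k$. Thus $\phi\notin\inp J'$, and so $\phi\notin\inp J$.

The second inequality follows from the first assertion of the lemma, which we prove next. A decreasing chain forbidden in a band, or in some $T_x$ with $x<m$, is the leading monomial of a generator of $I_0$. The only other case is a decreasing $k$-chain in $T_m$ whose last box is some $(m,y)$. If $y<e$, this chain is the leading monomial of $z_{m,y}$ times a $t\times t$ minor of $W_y$. If $y\geq e$, then deleting its first box leaves a decreasing $t$-chain in $[1,m]\times[e,\lambda_m-1]$, which lies in $\inm I_0$ by (\ref{eq:e}).

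For the third inequality, regard $G$ as part of the rectangular board $[1,m]\times[1,\lambda_1]$, and turn this board upside down. The reflection interchanges the two term orders and the two kinds of chains. It makes every $T_x$ and every $K$ taut in the rectangular board, since all of them meet the first column, each $T_x$ now meets the top row, and each $K$ meets the last column. By Lemma~\ref{lem:taut}, the descending leading monomial of each nonzero element of $I$ contains one of the chains forbidden in $D$. Hence no member of $D$ lies in $\inm I$.

Finally, a filling of type $d$ outside $A$ is divisible by the ascending leading monomial of a generator of $I$. This gives the fourth inequality.
\end{proof}

As an example, take $k=3$, let $F$ have column heights $4,4,4,3$, and let $m=3$. Suppose that $\psi$ is a rook at $(4,1)$, so that it imposes the band $([1,3]\times[2,3],2)$. Listing the rows of the remaining rooks from left to right, we have $A=\{324,342,432\}$. For $e=5$ we get $B=\{324,432\}$. The choice $e=2$ also satisfies (\ref{eq:e}), and gives $B=A$.

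\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify (\ref{eq:goal}) separately for each $\psi$. If $\psi$ contains an occurrence of $\rho_k$, then no member of $\cH_{m-1}$ or $\cH_m$ extends it. Otherwise let $\cC$ be the union of the sets $\cC_v$ over all occupied boxes $v$ of $\psi$, and let $e=\lambda_m+1$. Give $G$ the type that remains when the row sums of $\psi$ are subtracted. By Lemma~\ref{lem:bands}, restriction to $G$ identifies the extensions of $\psi$ in $\cH_{m-1}$ with $B$, and those in $\cH_m$ with $A$. Lemma~\ref{lem:column} gives $|B|\leq|A|$.
\end{proof}

\section{A criterion for equality}\label{sec:equality}

In this section we consider only full rook placements, so we assume that $F$ has $n$ rows as well as $n$ columns. Put
$$h_x=x+\lambda_x-n.$$
If the columns are filled from right to left, then $h_x$ rows are free for column $x$, whatever the earlier choices were. We assume that $F$ has a full rook placement, which means that every $h_x$ is positive. Note that $h_1=1$, that $h_{x+1}\leq h_x+1$, and that $T_x$ always contains exactly $h_x$ rooks.

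The multiset of the integers $x+\lambda_x$ is the invariant by which Foata and Sch\"utzenberger \cite{FS} characterized rook equivalence, and which is refined in \cite{BS}. For our criterion the order of these integers also matters.

\begin{definition}
Two columns $p<q$ are \emph{linked} if $\lambda_p>\lambda_q$, both $h_p$ and $h_q$ are at least $k$, and $h_x\geq3$ whenever $p<x<q$.
\end{definition}

For instance, in the board with $k$ columns of height $k+1$ followed by one of height $k$, the last two columns are linked.

\begin{theorem}\label{thm:equality}
We have $|\Av(F,\rho_k)|=|\Av(F,\iota_k)|$ if and only if no two columns of $F$ are linked.
\end{theorem}

We treat the two directions in separate lemmas.

\begin{lemma}\label{lem:unlinked}
If no two columns are linked, then $|\Av(F,\rho_k)|=|\Av(F,\iota_k)|$.
\end{lemma}

\begin{proof}
Call a maximal set of consecutive columns with $h_x\geq3$ a \emph{run}. An occurrence of a pattern of length $k$ can end only in a column with $h_x\geq k$. By hypothesis, all such columns in one run have the same height. Let $q_1<\cdots<q_r$ be the last such columns in the runs that have any. Then a placement avoids a pattern of length $k$ exactly when the permutations formed by its rooks in $T_{q_1},\ldots,T_{q_r}$ all avoid it.

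Choose a placement uniformly at random. Each of these permutations is uniformly distributed, since the rooks in a rectangle of $F$ can be rearranged freely within their rows and columns. We claim that the permutations are independent. Fill the columns from right to left, letting column $x$ take its $c_x$th lowest free row. The $c_x$ are independent. Let $x_i$ be the column just before the run of $q_i$, so that $h_{x_i}\leq2$. The rooks of $T_{q_i}$ occupy the rows that are free for column $q_i$, and every row that becomes available later is higher than these. After column $x_i$ is filled, at most one of them is still free. So the order in which they are taken depends only on $c_{x_i},\ldots,c_{q_i}$. These ranges of indices are disjoint, which proves the claim.

The proportion of placements that avoid a pattern $\pi$ of length $k$ is therefore $\prod_i s_{h_{q_i}}(\pi)/h_{q_i}!$. By Theorem~\ref{thm:BWX} it is the same for $\rho_k$ and $\iota_k$.
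\end{proof}

\begin{lemma}\label{lem:linked}
If two columns are linked, then $|\Av(F,\rho_k)|<|\Av(F,\iota_k)|$.
\end{lemma}

\begin{proof}
Choose linked columns $m<q$ with $q-m$ as small as possible. Then $h_x<k$ for $m<x<q$, since otherwise $x$ would be linked to $m$ or to $q$. It suffices to find one $\psi$ for which $|B|<|A|$ in the proof of Theorem~\ref{thm:main}.

Fill the columns $n,n-1,\ldots,m+1$ in turn. Column $q$ takes its $k$th highest free row, and each other column takes its highest free row. Let $Y$ be the set of the $t$ free rows that column $q$ passes over, and let $c$ be the number of rows of $Y$ that are still free at the end. These are the lowest $c$ rows of $Y$.

We claim that $c\geq2$, and that column $m$ has at least $k-c$ free rows above $Y$. If $q=m+1$, then $c=t$, and the claim follows from $\lambda_m>\lambda_q$. If $q>m+1$, then $h_q\leq h_{q-1}+1\leq k$, so no row below $Y$ is free once column $q$ is filled. A column $x$ that takes a row of $Y$ therefore leaves $h_x-1\geq2$ free rows in $Y$. Also $h_m-c\geq k-c$ of the free rows of column $m$ lie above $Y$. This proves the claim.

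The rooks that $\psi$ puts in $Y$ form an increasing chain of length $t-c$. No occurrence of $\rho_k$ lies within $\psi$, and $\cC$ contains a band $(K,c)$ whose free rows are the $c$ free rows of $Y$. If $(K',\ell)\in\cC$ has any free row, then it comes from the rook in column $q$, so its free rows lie in $Y$ and $\ell\geq c$.

By Lemma~\ref{lem:column}, we need only find a placement in $D\cap\inm J$. Let $y_1<\cdots<y_k$ be the $c$ free rows of $Y$ and the next $k-c$ free rows. First fill the rows above row $\lambda_m$, from the top down, putting each rook in the rightmost unused column of its row. This leaves $h_m$ unused columns of $G$, the last of which is column $m$. From left to right, use these columns as follows:
\begin{itemize}
\item put rooks in increasing order in the free rows below $y_1$;
\item reserve $t$ columns;
\item put rooks in increasing order in the remaining free rows above $y_k$;
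\item reserve column $m$.
\end{itemize}
Let $u$ be the monomial of the rooks just placed in $G$, and let $M$ be the matrix of variables in the $k$ reserved columns and the rows $y_1,\ldots,y_k$.

Laplace expansion along the rows $y_1,\ldots,y_c$ shows that $\det M\in I_c(K)\subseteq J$. Expansion along column $m$ gives $\det M=\sum_i z_{m,y_i}M_i$, where $M_1$ is a $t\times t$ minor of $W_{y_1}$. So $z_{m,y_1}M_1\in J$, and hence
$$u\sum_{i\geq2}z_{m,y_i}M_i\in J.$$
The descending leading monomial $\phi$ of this polynomial consists of $u$ together with the pattern $k(k-1)\cdots3\,1\,2$ on $M$.

It remains to check that $\phi\in D$. By the way the rows above $\lambda_m$ were filled, no decreasing chain of length at least two in any $T_x$ begins in one of them. In $T_m$ the rooks of $\phi$ form an increasing permutation followed, on larger values, by
$$k\,(k-1)\cdots3\,1\,(k+1)(k+2)\cdots(k+b)\,2$$
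for some $b\geq0$. This has no decreasing subsequence of length $k$. In the rows $y_1,\ldots,y_c$ the rooks form $c\,(c-1)\cdots3\,1\,2$, which has no decreasing subsequence of length $c$. Thus $\phi\in D$.
\end{proof}

Lemmas~\ref{lem:unlinked} and~\ref{lem:linked} together prove Theorem~\ref{thm:equality}.

\section{Permutations and their growth rates}\label{sec:perms}

We now apply our results to ordinary pattern avoidance.

\begin{theorem}\label{thm:suffix}
For every nonempty permutation $\tau$ and every $n$, we have $s_n(\rho_k\oplus\tau)\leq s_n(\iota_k\oplus\tau)$. The inequality is strict if $n\geq k+1+2|\tau|$.
\end{theorem}

Reflection in the antidiagonal fixes $\rho_k$ and $\iota_k$ and reverses the order of direct summands. So the theorem also compares $\tau\oplus\rho_k$ with $\tau\oplus\iota_k$.

We pass from permutations to Ferrers boards by the coloring of \cite{BWX}. View a permutation $w$ as a full rook placement on a square. Call a box \emph{white} if some occurrence of $\tau$ lies strictly above and strictly to the right of it. The \emph{frame} of $w$ is the set of its rooks on boxes that are not white. Deleting the rows and columns of the frame from the white region leaves a Ferrers board $F(w)$, on which the white rooks form a full placement $\hat w$. Occurrences of a pattern $\sigma$ in $\hat w$ are exactly the initial parts of occurrences of $\sigma\oplus\tau$ in $w$.

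\begin{lemma}(Backelin, West, Xin \cite{BWX})\label{lem:frame}
The permutations with the same length and frame as $w$ are obtained by replacing $\hat w$ with an arbitrary full rook placement on $F(w)$. They all have the same white boxes.
\end{lemma}

\begin{proof}
Among the occurrences of $\tau$ above and to the right of a white box, one that begins as far right as possible contains no white rook. So the frame determines the white region. If we replace $\hat w$ by another placement, white boxes remain white. No new box becomes white, because an occurrence that uses a moved rook has an occurrence within the frame above and to the right of that rook.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suffix}]
For the weak inequality, apply Theorem~\ref{thm:main} to the board of each frame and add.

For strictness, take a permutation of length $k+1$ that does not end with $k+1$. Insert one copy of $\tau$ above all its rows and between its last two columns. Insert another to the right of all its columns and between its top two rows. Then add any number of rooks in decreasing order, above and to the left of everything. The inserted rooks form the frame, and the board of this frame is the $(k+1)\times(k+1)$ square without its top right box. The last two columns of this board are linked, so Theorem~\ref{thm:equality} applies.
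\end{proof}

The \emph{Stanley--Wilf limit} $L(\pi)=\lim_n s_n(\pi)^{1/n}$ exists and is finite \cite{Ar,MT}, and Regev \cite{Re} proved that $L(\iota_j)=(j-1)^2$. Our last result shows that for increasing $\tau$ the gap in Theorem~\ref{thm:suffix} is exponential.

\begin{theorem}\label{thm:limit}
For all $k\geq3$ and $j\geq1$, we have $L(\rho_k\oplus\iota_j)<(k+j-1)^2=L(\iota_{k+j})$.
\end{theorem}

For $k=3$ these limits were computed by B\'ona \cite{Bo97,Bo05}, who has recently proved the opposite strict inequality for a family of layered patterns \cite{Bo26}. The first further case of the theorem is $L(23415)<16$.

The idea is that Theorem~\ref{thm:main} remains true when certain occurrences of $\rho_k$ are allowed, and that such occurrences can be inserted independently in many places.

\begin{definition}
Working from right to left, call a rook $(x,y)$ of a placement \emph{active} unless there is an active rook $(x',y')$ with $x'>x$, $y'<y$ and $\lambda_{x'}\geq\lambda_x-1$. A full rook placement is \emph{admissible} if no occurrence of $\rho_k$ ends at an active rook.
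\end{definition}

\begin{lemma}\label{lem:admissible}
Every Ferrers board $F$ has at most $|\Av(F,\iota_k)|$ admissible placements.
\end{lemma}

\begin{proof}
We repeat the proof of Theorem~\ref{thm:main}, now forbidding in $\cH_m$ only those occurrences of $\rho_k$ that end at active rooks to the right of column $m$. A given $\psi$ determines which of its own rooks are active. We may assume that no occurrence within $\psi$ ends at one of them, and we let $\cC$ be the union of the $\cC_v$ over the active $v$.

If no active rook of $\psi$ is in a column of height at least $\lambda_m-1$, put $e=\lambda_m+1$. Otherwise let $v=(x',y')$ be the lowest such rook and put $e=y'+1$. The first band of $\cC_v$ shows that (\ref{eq:e}) holds. In either case a rook $(m,y)$ is active exactly when $y<e$. So the extensions of $\psi$ in $\cH_{m-1}$ and $\cH_m$ again correspond to $B$ and $A$, and Lemma~\ref{lem:column} applies.
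\end{proof}

From now on take $\tau=1$, so that the frame of a permutation is the set of its right-to-left maxima. Let
$$\gamma=3\;4\cdots k\;\;(k+2)\;\;2\;\;(k+3)\;\;1\;\;(k+1).$$
This permutation has two right-to-left maxima and $k+1$ other entries. Its only occurrence of $\rho_k\oplus1$ is formed by its first $k+1$ entries. To \emph{inflate} an entry of a permutation is to replace it by a \emph{block}, that is, a copy of $\gamma$ on consecutive positions and consecutive values.

\begin{lemma}\label{lem:inflate}
Let $w$ avoid $\rho_k\oplus1$, and obtain $w'$ by inflating a set $X$ of right-to-left maxima of $w$. Then $\hat{w}'$ is admissible, and $w'$ determines $w$ and $X$.
\end{lemma}

\begin{proof}
Consider an occurrence of $\rho_k\oplus1$ in $w'$. Some entry other than its last lies in a block, since otherwise contracting the blocks would give an occurrence in $w$. Nothing outside that block is above and to the right of it, so the last entry lies in the same block. As the block has consecutive positions, it then contains the next-to-last entry, which is the smallest. As it has consecutive values, it contains the whole occurrence. So the occurrences in $w'$ are exactly the initial $k+1$ entries of the blocks. This identifies the blocks, and hence $w$ and $X$.

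It also shows that each occurrence of $\rho_k$ in $\hat w'$ ends at the entry $2$ of some block. The height in $F(w')$ of the column of a white rook is the number of white rooks lower than the highest rook to its right. Suppose that $c$ white rooks lie below the block. Then the columns of its entries $2$ and $1$ have heights $c+k+1$ and $c+k$, and all later columns have height at most $c$. So the entry $1$ is active and the entry $2$ is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We use the following bound, as in \cite{Bo05}. Suppose that $\sigma$ ends with its largest entry. Deleting the right-to-left maxima of a permutation that avoids $\sigma\oplus1$ leaves one that avoids $\sigma$. So the number of permutations of length $n$ that avoid $\sigma\oplus1$ and have $r$ right-to-left maxima is at most
\begin{equation}\label{eq:merge}
\binom nr^2s_{n-r}(\sigma).
\end{equation}
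Since $\sum_r\binom nr^2\alpha^{2(n-r)}\beta^{2r}\leq(\alpha+\beta)^{2n}$ for $\alpha,\beta\geq0$, it follows that $\sqrt{L(\sigma\oplus1)}\leq\sqrt{L(\sigma)}+1$. By induction on $j$, we need only treat $j=1$.

For a pattern $\pi$, let $P_\pi(\xi,\eta)$ be the sum of $\xi^{n-r}\eta^r$ over all permutations avoiding $\pi$, where $n$ is the length and $r$ is the number of right-to-left maxima. Let $\xi,\eta>0$. Inflating an entry replaces a factor $\eta$ by $\xi^{k+1}\eta^2$. By Lemma~\ref{lem:inflate}, the quantity $P_{\rho_k\oplus1}(\xi,\eta+\xi^{k+1}\eta^2)$ is at most the total weight of the permutations $w'$ with $\hat w'$ admissible. Permutations with the same frame have the same weight, so Lemmas~\ref{lem:frame} and~\ref{lem:admissible} give
\begin{equation}\label{eq:gf}
P_{\rho_k\oplus1}(\xi,\,\eta+\xi^{k+1}\eta^2)\leq P_{\iota_{k+1}}(\xi,\eta)\leq\sum_{n\geq0}\bigl(t\sqrt\xi+\sqrt\eta\,\bigr)^{2n}.
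\end{equation}
The second inequality comes from (\ref{eq:merge}) and the bound $s_n(\iota_k)\leq t^{2n}$, which holds because a permutation avoiding $\iota_k$ is a union of $t$ decreasing subsequences.

Choose $\eta<k^{-2}$ so close to $k^{-2}$ that $\eta+k^{-2(k+1)}\eta^2>k^{-2}$. At $\xi=k^{-2}$ we then have
$$t\sqrt\xi+\sqrt\eta<1\qquad\text{and}\qquad\eta+\xi^{k+1}\eta^2>\xi,$$
and both inequalities persist for some $\xi>k^{-2}$. For this $\xi$, the series $\sum_n s_n(\rho_k\oplus1)\xi^n=P_{\rho_k\oplus1}(\xi,\xi)$ converges by (\ref{eq:gf}). Therefore $L(\rho_k\oplus1)\leq1/\xi<k^2$.
\end{proof}

\end{document}
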